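\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\title[Weighted distances in the Barab\'asi--Albert model]{Weighted distances and hopcounts in the Barab\'asi--Albert model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study first passage percolation on the Barab\'asi--Albert graph with $n$ vertices and $m\geq2$ edges per new vertex, for an arbitrary distribution of the non-negative i.i.d.\ edge weights. An integral test on the Laplace transform of the weights decides whether the typical weighted distance stays bounded. If it does, the distance converges in distribution. If it does not, we determine its growth, including the leading constant. We also determine the number of edges on the optimal path, under a mild condition that allows arbitrarily small weights. For standard exponential weights, the distance minus $\log\frac{m+1}{m-1}\cdot\log\log n$ converges in distribution, and the optimal path has $(1+o(1))\log n$ edges.
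\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
A rumour, an infection or a data packet travels through a network along its edges, and every edge delays it by some amount. In \emph{first passage percolation} (FPP) the delays are i.i.d.\ copies of a non-negative random variable $L$, with distribution function $F_L$. Two quantities describe the transmission between two vertices:
\begin{itemize}
\item[(i)] the \emph{weighted distance}, which is the least total weight of a connecting path;
\item[(ii)] the \emph{hopcount}, which is the number of edges on that path.
\end{itemize}

Their behaviour depends sharply on the power-law exponent $\tau$ of the degrees. In the configuration model with $\tau>3$ and continuous weights, both are logarithmic in the size of the graph \cite{BHH17}. For $\tau\in(2,3)$ weighted distances are much smaller and may stay bounded \cite{AK,BHH10}. Jorritsma and Komj\'athy \cite{JK} carried this theory over to growing networks. For preferential attachment with $\tau\in(2,3)$ they showed that typical weighted distances stay bounded exactly when
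\[
I(L)=\sum_{k\geq1}F_L^{(-1)}\big(\e^{-\e^k}\big)<\infty,
\]
and they found the rate of growth otherwise. They determined the hopcount for weights bounded away from zero and left it open for other weights.

The best-known preferential attachment model, that of Barab\'asi and Albert \cite{BA}, has $\tau=3$ and falls between the two theories. Its degrees have infinite variance, so there is no single exponential growth rate. But the variance diverges only logarithmically, so the greedy paths from hub to hub that give the answer for $\tau<3$ are no longer efficient. Its graph distances have been understood to first order since the work of Bollob\'as and Riordan \cite{BR}; see \cite{DMM17} for related models, and \cite{DGLZ,HZ} for $\tau>3$. We know of no earlier asymptotics for FPP on this graph with random weights and $m\geq2$.

\subsection{Our contribution}
We determine the weighted distance in the Barab\'asi--Albert graph for every weight distribution. There are again two universality classes, but they are separated by a different characteristic.

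\begin{definition}[Explosion characteristic $J(L)$]
Let $\Phi(r):=\E[\e^{-rL}]$ and
\[
J(L):=\int_1^\infty\frac{\dd r}{r^2\,\Phi(r)}.
\]
We call $L$ explosive if $J(L)<\infty$, and conservative if $J(L)=\infty$.
\end{definition}

For $\nu>1$ put
\[
\lambda(\nu):=\inf\{r\geq0:\nu\Phi(r)\leq1\},\qquad
\alpha(r):=\frac{r\,\E[L\e^{-rL}]}{\E[\e^{-rL}]},\qquad
\kappa:=\Big(\log\frac{m+1}{m-1}\Big)^{-1},
\]
where $\inf\varnothing=\infty$ and $1/\infty=0$. Thus $\lambda(\nu)$ is the Malthusian parameter of an age-dependent branching process with mean offspring $\nu$ and lifetime $L$. We write $d_L^{(n)}(u,v)$ and $d_H^{(n)}(u,v)$ for the weighted distance and the hopcount between two uniformly chosen vertices.

\begin{mdframed}
\begin{theorem}[Meta theorem]
Consider the Barab\'asi--Albert graph with $m\geq2$, and let
\begin{equation}\label{eq:QH}
Q_n:=\frac1\kappa\int_2^{\kappa\log n}\frac{\dd\nu}{\lambda(\nu)},\qquad
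H_n:=\frac1\kappa\int_2^{\kappa\log n}\frac{\dd\nu}{\alpha(\lambda(\nu))}.
\end{equation}
If $J(L)<\infty$, then $d_L^{(n)}(u,v)$ converges in distribution to a finite random variable. If $J(L)=\infty$, then $d_L^{(n)}(u,v)=(1+o_\prob(1))Q_n$, and under an integrability condition $d_L^{(n)}(u,v)-Q_n$ converges in distribution. In both classes, $d_H^{(n)}(u,v)=(1+o_\prob(1))H_n$ provided that $\liminf_{r\to\infty}\alpha(r)>0$.
\end{theorem}
\end{mdframed}

If $F_L(x)\sim cx^\beta$ as $x\downarrow0$, with $c,\beta>0$, then $\Phi(r)\sim c\,\Gamma(1+\beta)r^{-\beta}$ and $\alpha(r)\to\beta$. If $L$ has essential infimum $\ell>0$, then $\lambda(\nu)\sim\log(\nu)/\ell$ and $\alpha(r)\sim\ell r$. This gives the following leading terms.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
\text{weights}&\text{weighted distance}&\text{hopcount}\\\hline
\beta<1&\text{converges in distribution}&\beta^{-1}\log n\\
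\beta=1&(c\kappa)^{-1}\log\log n&\log n\\
\beta>1&\frac{\beta}{\beta-1}\big(c\kappa\Gamma(1+\beta)\big)^{-1/\beta}(\log n)^{1-1/\beta}&\beta^{-1}\log n\\
\ell>0&\ell\log n/\log\log n&\log n/\log\log n
\end{array}
\]

The formula for $Q_n$ has a simple explanation. A ball with about $\e^y$ vertices reaches vertices that arrived at time $n\e^{-2y}$, but none that are much older. Among the vertices within its reach, the number of paths grows by a factor $2\kappa y$ per step. Hence $y$ increases at speed $\lambda(2\kappa y)$, and two balls meet when $y=\frac12\log n$.

\subsection*{Organisation}
Section \ref{sec:results} defines the model and states the results. Section \ref{sec:tools} collects the tools. Sections \ref{sec:upper} and \ref{sec:lower} prove matching upper and lower bounds on the time that a ball needs to grow. Section \ref{sec:hop} treats the hopcount, and Section \ref{sec:lwl} deduces the theorems on the weighted distance and the local weak limit.

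\subsubsection*{Notation}
We write $[x]$ for the set of positive integers that are at most $x$, and $f(A):=\sum_{j\in A}f_j$ for a sequence $(f_j)$. The set $\overline A$ consists of $A$ and all its neighbours, and $x\leftrightarrow z$ means that $x$ and $z$ are adjacent. Paths are self-avoiding, and $|\pi|$ is the number of edges of a path $\pi$. Events hold with high probability (whp) if their probabilities tend to one.

\section{Model and main results}\label{sec:results}
\subsection{Model}
\begin{definition}[Barab\'asi--Albert graph]
Fix $m\geq2$. The graph $\BA_2$ has vertices $1,2$ joined by $m$ edges. To obtain $\BA_n$ from $\BA_{n-1}$, add vertex $n$ and attach $m$ edges from it, one at a time. Each edge ends at a vertex of $[n-1]$ chosen with probability proportional to its current degree.
\end{definition}

This is the sequential model of \cite{BBCS}. Up to the initial attractiveness of vertex $1$, it is the model $\mathrm{FPA}(m,0)$ of \cite{JK}. The graph is connected. Every edge receives an independent copy of $L\in[0,\infty)$.

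A path of least weight between its endpoints is a \emph{geodesic}. We write $d_L^{(n)}(x,z)$, or simply $d(x,z)$, for its weight, and $d_H^{(n)}(x,z)$ for the least number of edges on a geodesic. \emph{Typical vertices} are uniform on $[n]$, and independent of each other and of the weighted graph. We let $\sigma_K(q)$ be the weighted distance from $q$ to its $K$-th closest vertex, counting $q$ itself.

The local weak limit (LWL) of $\BA_n$ is an infinite, locally finite rooted tree, the \emph{P\'olya-point graph}. We use it only through the following statement.

\begin{proposition}[Local weak convergence {\cite[Theorem 2.2]{BBCS}, \cite[Theorem 5.8]{vdH}}]\label{prop:lwl}
$\BA_n$ converges locally in probability to the P\'olya-point graph. In particular, for each fixed radius, the graph neighbourhoods of two typical vertices are disjoint whp, and converge jointly in distribution to the neighbourhoods of the roots of two independent P\'olya-point graphs.
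\end{proposition}

We give the LWL i.i.d.\ weights too, and write $\sigma_K$ for the weighted distance from its root to the $K$-th closest vertex. Its \emph{explosion time} is $\sigma_\infty:=\lim_K\sigma_K$.

\subsection{Main results}
Define
\[
\Lambda(y):=\int_{1/\kappa}^{y}\frac{\dd z}{\lambda(2\kappa z)},\qquad
R_n:=\int_2^{\kappa\log n}\frac{\log^2\nu}{\sqrt\nu}\,\frac{\dd\nu}{\lambda(\nu)},\qquad R_\infty:=\lim_{n\to\infty}R_n .
\]
Then $Q_n=2\Lambda(\frac12\log n)$. By Fubini's theorem,
\[
\int_2^\infty\frac{\dd\nu}{\lambda(\nu)}=\int_0^\infty\Big(\frac1{\Phi(r)}-2\Big)_+\frac{\dd r}{r^2}.
\]
Hence $Q_n\to\infty$ if and only if $J(L)=\infty$, and in that case $R_n=o(Q_n)$. We have $R_\infty<\infty$ whenever $J(L)<\infty$. Since $\Phi(r)\geq F_L(1/r)/\e$, we also have $R_\infty<\infty$ whenever $F_L(x)\geq x^\beta$ near zero for some $\beta<2$. This covers the exponential and uniform distributions.

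\begin{theorem}[Weighted distance, conservative case]\label{thm:cons}
Let $J(L)=\infty$ and let $u,v$ be typical vertices. Then $(d_L^{(n)}(u,v)-Q_n)/(1+R_n)$ is tight. In particular,
\[
d_L^{(n)}(u,v)/Q_n\overset{\prob}{\longrightarrow}1 .
\]
If moreover $R_\infty<\infty$, then
\[
d_L^{(n)}(u,v)-Q_n\overset{d}{\longrightarrow}W^{(1)}+W^{(2)},
\]
where $W^{(1)},W^{(2)}$ are independent copies of the variable $W$ in Theorem \ref{thm:lwl}.
\end{theorem}

The next theorem applies in both classes.

\begin{theorem}[Hopcount]\label{thm:hop}
Suppose that $\liminf_{r\to\infty}\alpha(r)>0$, and let $u,v$ be typical vertices. Then whp every geodesic $\pi$ between $u$ and $v$ satisfies
\[
\big||\pi|-H_n\big|\leq(\log n)^{9/10}.
\]
In particular, $d_H^{(n)}(u,v)/H_n\to1$ in probability.
\end{theorem}

The last assertion follows from the first. Indeed, $-\log\Phi$ is concave and vanishes at zero, so $\alpha(\lambda(\nu))\leq\log\nu$ and $H_n\geq(1-o(1))\log n/\log\log n$.

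\begin{theorem}[FPP on the LWL]\label{thm:lwl}
If $J(L)<\infty$, then $\sigma_\infty<\infty$ almost surely. If $J(L)=\infty$, then $\sigma_\infty=\infty$ almost surely, and $\sigma_K/\Lambda(\log K)\to1$ in probability. If $R_\infty<\infty$, then $\sigma_K-\Lambda(\log K)$ converges in probability to a finite random variable $W$.
\end{theorem}

\begin{theorem}[Weighted distance, explosive case]\label{thm:expl}
Let $J(L)<\infty$ and let $u,v$ be typical vertices. Then
\[
d_L^{(n)}(u,v)\overset{d}{\longrightarrow}\sigma_\infty^{(1)}+\sigma_\infty^{(2)},
\]
the sum of two independent copies of the explosion time of the LWL.
\end{theorem}

For standard exponential weights, $\lambda(\nu)=\nu-1$ and $\alpha(r)=r/(1+r)$. This gives the following special case.

\begin{corollary}[Exponential weights]
For standard exponential weights,
\[
d_L^{(n)}(u,v)-\log\Big(\frac{m+1}{m-1}\Big)\log\log n
\]
converges in distribution to a finite random variable, and $d_H^{(n)}(u,v)/\log n\to1$ in probability.
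\end{corollary}

\subsection{Discussion and open problems}
The characteristic $I(L)$ of \cite{JK} comes from the min-summability theorem of Amini, Devroye, Griffiths and Olver \cite{ADGO}: in sufficiently heavy-tailed trees, explosion is decided by the lightest edge of each generation. They also show that this principle can fail for lighter tails. Exponential weights have $I(L)<\infty$ but $J(L)=\infty$, so they explode for every $\tau\in(2,3)$ and not in the Barab\'asi--Albert model. For polynomial $F_L$, the threshold $\beta=1$ agrees with the tests of Sevast'yanov \cite{Sev} and Vatutin \cite{Vat} for single-type branching processes with offspring tail of order $1/k$. Those tests do not apply to the P\'olya-point graph, which has a continuum of types.

For exponential weights on the configuration model, the hopcount divided by $\log n$ tends to $2(\tau-2)/(\tau-1)$ if $\tau\in(2,3)$, and to $\nu/(\nu-1)$ if $\tau>3$, where $\nu$ is the mean forward degree \cite{BHH10}. Our constant $1$ is the common boundary value. It is conjectured in \cite{JK} that for explosive weights the hopcount is of larger order than the graph distance. Theorem \ref{thm:hop} proves the analogous statement at $\tau=3$ for all polynomial $F_L$. We do not address the conjecture for $\tau<3$.

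Several of our tools come from earlier work. The P\'olya urn representation is from \cite{BBCS}, and it is used for path counting in \cite{HZ}. First moments that avoid old vertices appear in \cite{DMM12,DMM17}, and young connecting vertices in \cite{DHH,JK}. The ratio $(m+1)/(m-1)$ also occurs in Riordan's study of percolation on this model \cite{Rio}. Selecting light paths in blocks goes back to the first birth problem \cite{King}. The main new steps are bounds that follow a changing growth rate without any regularity of $F_L$, and a way to restart both bounds from the same ball at any scale. The restart is what yields the limit law and the hopcount.

We leave three questions open. We expect a central limit theorem for the hopcount, with variance $\beta^{-2}\log n$ for polynomial $F_L$. The condition $R_\infty<\infty$ is probably not optimal. Finally, Theorem \ref{thm:hop} does not cover distribution functions that vary slowly at zero.

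\section{Path counting and exploration}\label{sec:tools}
\subsection{The P\'olya urn representation}
Let $\psi_j\sim\mathrm{Beta}(m,(2j-3)m)$, $j\geq2$, be independent, and let $P_j:=\prod_{i=2}^j(1-\psi_i)^{-1}$. By Lemma \ref{lem:env}, $P_j/\sqrt j$ has a limit $P\in(0,\infty)$. Put $S_0:=0$, $b_1:=0$ and
\[
S_j:=P_j/P,\qquad a_j:=S_j-S_{j-1},\qquad b_{j+1}:=1/S_{j},\qquad w_j:=a_j+b_j\qquad(j\geq1).
\]
Every vertex $\ell\geq2$ owns $m$ numbered \emph{slots}, one for each edge that it sends out.

\begin{proposition}[{\cite[Theorem 2.1]{BBCS}}]
Given $\psi=(\psi_j)$, let each slot of each $\ell\in\{2,\dots,n\}$ independently end at $j\in[\ell-1]$ with probability $a_jb_\ell$. The resulting multigraph has the law of $\BA_n$.
\end{proposition}

The following lemma is proved in the appendix.

\begin{lemma}[Regularity of the urn]\label{lem:env}
Almost surely the limit $P\in(0,\infty)$ exists, so that $S_j\sim\sqrt j$, and there are $c,C\in(0,\infty)$ such that for all $j\geq1$
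\[
c/\sqrt j\leq w_j\leq C,\qquad w([j])\leq C\sqrt j,\qquad\sum_{i\geq j}w_i^3\leq C/\sqrt j,
\]
\[
\Big|\sum_{i\leq j}a_i^2-\frac{m+1}{4m}\log j\Big|+\Big|\sum_{i\leq j}a_ib_i-\frac12\log j\Big|+\Big|\sum_{i\leq j}b_i^2-\log j\Big|\leq C .
\]
\end{lemma}

\emph{Until Section \ref{sec:lwl} we fix such a $\psi$, and all probabilities are conditional on it.} Constants $c,C$ may change from line to line. They, and the meaning of ``large'', depend only on $\psi$, $m$ and $F_L$. We always take $n$ large.

\subsection{Counting paths}
A \emph{route} of length $k$ is a sequence $\pi=(x_0,e_1,x_1,\dots,e_k,x_k)$ in which $x_{i-1}\neq x_i$, the slot $e_i$ is owned by $\max\{x_{i-1},x_i\}$, and $e_i\neq e_{i+1}$ whenever $x_i$ owns both. Put
\[
p(\pi):=\prod_{i=1}^ka_{\min\{x_{i-1},x_i\}}\,b_{\max\{x_{i-1},x_i\}} .
\]
The routes with distinct vertices are the possible paths, and for these $p(\pi)$ is the probability of being present. Let $V_h:=\{j\in[n]:j\geq n\e^{-h}\}$. By Lemma \ref{lem:env}, for $h\geq1$,
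\begin{equation}\label{eq:Vh}
w([n]\setminus V_h)\leq C\sqrt n\,\e^{-h/2},\qquad\sum_{j\in V_h}w_j^2\leq Ch,\qquad\sum_{j\in V_h}w_j^3\leq C\e^{h/2}/\sqrt n .
\end{equation}

\begin{lemma}[Growth rate of routes]\label{lem:routes}
There is a constant $C_*$ such that the following hold for large $h$ and all $k\geq1$.
\begin{itemize}
\item[(a)] Consider the routes of length $k$ from $z$ to $x$ whose inner vertices lie in $V_h$. The sum of $p(\pi)$ over those that start with a slot of $z$ is at most $Ch(\kappa h+C_*)^{k-1}b_zw_x$. The sum over the others is at most $Ch(\kappa h+C_*)^{k-1}a_zw_x$.
\item[(b)] If $h\leq\log n$, the sum of $a_{x_0}a_{x_k}p(\pi)$ over the routes of length $k$ with all vertices in $V_h\cap[n/2]$ is at least $(\kappa h-C_*)^{k-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V=V_h$ in (a) and $V=V_h\cap[n/2]$ in (b). We may assume $h\leq\log n$ in (a) too, since $V_h=[n]$ for $h\geq\log n$.

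Fix $\chi:[n]\to[0,\infty)$. The sum of $p(\pi)\chi(x_k)$ over the routes of length $k$ from $j$ with inner vertices in $V$ equals $mb_jf_k(j)+a_jg_k(j)$, where the first term comes from the routes that start with a slot of $j$. Here
\[
f_1(j)=\sum_{x<j}a_x\chi(x),\qquad g_1(j)=\sum_{x>j}mb_x\chi(x),\qquad(f_{k+1},g_{k+1})=\cK(f_k,g_k),
\]
with the positive linear operator
\[
\cK(f,g)(j):=\bigg(\sum_{i\in V,\,i<j}a_i\big(mb_if(i)+a_ig(i)\big),\ \sum_{i\in V,\,i>j}mb_i\big((m-1)b_if(i)+a_ig(i)\big)\bigg).
\]
Indeed, a route that enters $i$ through a slot of $i$ has $m-1$ slots of $i$ left, and otherwise it has $m$.

For $\xi\in[0,1]$ let
\[
\varphi_1(\xi):=\frac{m+1}{2m}\sinh\frac{\xi}{2\kappa},\qquad\varphi_2(\xi):=\cosh\frac\xi{2\kappa}-m\sinh\frac\xi{2\kappa}.
\]
Since $\tanh(1/(2\kappa))=1/m$, we have $\varphi_1(0)=\varphi_2(1)=0$. Moreover, $\varphi_1(\xi)$ and $\varphi_2(\xi)$ are within constant factors of $\xi$ and $1-\xi$, respectively, and
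\[
\kappa\varphi_1'=\frac m2\varphi_1+\frac{m+1}{4m}\varphi_2,\qquad-\kappa\varphi_2'=m(m-1)\varphi_1+\frac m2\varphi_2 .
\]
View $\varphi=(\varphi_1,\varphi_2)$ as a function of $j\in[n]$ through $\xi=(1-h^{-1}\log(n/j))_+$. Lemma \ref{lem:env} and summation by parts replace the sums in $\cK$ by $h$ times integrals in $\xi$, with bounded error. Componentwise, this gives
\[
|\cK\varphi-\kappa h\varphi|\leq C_0,\qquad\cK(1,1)\leq C_0h\varphi+C_0 .
\]
Let $C_1\geq2(C_0+1)/\kappa$ and $C_*:=C_0C_1$. Put $\varphi^+:=\varphi+C_1/h$ and $\varphi^-:=(\varphi-C_1/h)_+$. For large $h$,
\begin{align*}
\cK\varphi^+&\leq(\kappa h+C_*)\varphi+C_0+1\leq(\kappa h+C_*)\varphi^+,\\
\cK\varphi^-&\geq\big((\kappa h-C_*)\varphi-C_0-1\big)_+\geq(\kappa h-C_*)\varphi^- .
\end{align*}

For (a), take $\chi=\mathbf 1_{\{x\}}$. Then $(f_1,g_1)\leq mw_x\leq Chw_x\varphi^+$, and we iterate the first inequality. For (b), take $\chi=a\mathbf 1_V$. Lemma \ref{lem:env} gives $(f_1,g_1)\geq(ch\varphi-C)_+$, which is at least $\varphi^-$ if $C_1$ was chosen large enough. The sum in (b) is therefore at least $(\kappa h-C_*)^{k-1}\sum_{j\in V}a_j^2\varphi_2^-(j)$. The last sum is at least $ch-C\geq1$.
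\end{proof}

\subsection{Exploring a ball}
Throughout, we use
\[
Y:=\tfrac12\log n,\qquad\mu(y):=\e^y/\sqrt n,\qquad\Delta(y):=\sqrt y\,\log^2y,\qquad Y_*:=Y-\Delta(Y).
\]
Errors in time are measured by
\[
\cE(y,y'):=\int_{y/4}^{y'}\frac{\Delta(z)}z\Lambda'(z)\dd z,\qquad\text{where }\Lambda'(z):=1/\lambda(2\kappa z).
\]
Since $\Lambda'$ is non-increasing, integrating over $[z/2,z]$ shows that for large $y$
\begin{equation}\label{eq:shift}
\Delta(z)\Lambda'(z)\leq C\cE(y,y')\qquad\text{whenever }y/2\leq z\leq y'.
\end{equation}

For $A\subseteq[n]$, a slot is \emph{$A$-free} if neither its owner nor its endpoint is in $A$. The $\sigma$-field $\cF(A)$ records which slots are not $A$-free, together with their endpoints and weights. A random set $U$ is a \emph{stopping set} if $\{U=A\}\in\cF(A)$ for every $A$. Then $\cF(U)$ records $U$ and the same information. The union of two stopping sets is a stopping set.

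On $\{U=A\}$, the only information about a free slot is that it does not end in $A$. So, given $\cF(U)$, the free slots are independent and carry independent copies of $L$. A free slot of $\ell$ ends at $j\in[\ell-1]\setminus U$ with probability
\begin{equation}\label{eq:free}
\frac{a_jb_\ell}{1-b_\ell\,a(U\cap[\ell-1])}.
\end{equation}
This is at least $a_jb_\ell$. We call $U$ \emph{small} if $a(U)\leq2\e^{-\Delta(Y)}$. In that case \eqref{eq:free} is at most $(1+Y^{-2})a_jb_\ell$.

For $z\notin U$ define its \emph{mass}
\[
\omega_U(z):=a_z+b_z\mathbf 1\{z\text{ owns a $U$-free slot}\}.
\]
If $U$ is small and $x,z\notin U$, then
\begin{equation}\label{eq:onestep}
\prob\big(z\leftrightarrow x\mid\cF(U)\big)\leq C\omega_U(z)w_x .
\end{equation}

Fix a vertex $u$ and run Dijkstra's algorithm from it. That is, put $z_1:=u$ and $U_i:=\{z_1,\dots,z_i\}$. Among the edges $e$ from some $z_l\in U_i$ to the complement of $U_i$, take one that minimises $d(u,z_l)+L_e$, and let $z_{i+1}$ be its other endpoint. Ties go to the smallest label. The $U_i$ are stopping sets, and $d(u,z_i)$ is non-decreasing. Both $z_i$ and $\omega_i:=\omega_{U_{i-1}}(z_i)$ are $\cF(U_{i-1})$-measurable. For a \emph{level} $y\leq Y$ let
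\[
N(y):=\min\{i:\omega_1+\dots+\omega_i\geq\mu(y)\},\qquad T(y):=d(u,z_{N(y)}),\qquad B(y):=U_{N(y)-1}.
\]
These are well defined, since $a([n])\sim\sqrt n$. The set $B(y)$ is a stopping set, and every vertex outside it is at distance at least $T(y)$ from $u$. We write $T_u,B_u$ when the source matters.

We call $y$ \emph{admissible} for $u$ if $y$ is large, $y\leq Y_*$ and $w_u\leq\e^{y/2}/\sqrt n$. For a typical vertex, the last condition fails with probability at most $C\e^{-y/2}$. If $y$ is admissible, then $u\in B(y)$, $u\geq cn\e^{-y}$ and $a(B(y))\leq\e^{-\Delta(Y)}$.

Let $y$ be admissible. If $x\in\overline{B(y)}\setminus\{u\}$ and $z_i$ is its first explored neighbour, then $i<N(y)$ and $x\notin U_i$. Since $\{i<N(y)\}\in\cF(U_{i-1})$, summing \eqref{eq:onestep} over $i$ gives
\begin{equation}\label{eq:ball}
\prob\big(x\in\overline{B(y)}\big)\leq C\mu(y)w_x\quad(x\neq u),\qquad\E\big|\overline{B(y)}\big|\leq C\e^y,\qquad\E\,w\big(\overline{B(y)}\big)\leq C\mu(y)Y .
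\end{equation}

\section{Upper bound on the weighted distance}\label{sec:upper}
\begin{proposition}[Upper bound]\label{prop:upper}
Let $y$ be admissible for $u$. With probability at least $1-y^{-2}$, all of the following hold:
\begin{itemize}
\item[(i)] $T(y')-T(y)\leq\Lambda(y')-\Lambda(y)+C\cE(y,y')$ for all $y'\in[y,Y]$;
\item[(ii)] $d(u,1)-T(y)\leq\Lambda(Y)-\Lambda(y)+C\cE(y,Y)$;
\item[(iii)] $\sigma_K(u)\leq T(y)+C\cE(y,y)$ for all $K\leq\e^{y-3\Delta(y)}$.
\end{itemize}
\end{proposition}

\subsubsection*{Outline of the proof}
We call the vertices in $[n/2]$ \emph{old} and the others \emph{young}.
\begin{itemize}
\item[(I)] At each level $y$, the graph on the old vertices contains many light paths with about $\sqrt y$ edges.
\item[(II)] Shortly after time $T(y)$, we reach an old vertex of high degree that has not been explored.
\item[(III)] From there we build growing layers. Each step passes through an unused young vertex, which leads to a fresh random old vertex, and then follows a path from (I).
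\end{itemize}

We start with the choice of weight thresholds. When $\lambda(\nu)=\infty$, we read $\lambda(\nu)\cdot0$ as $0$.

\begin{lemma}[Thresholds]\label{lem:thr}
For $\nu>1$ and $k\geq1$ there is $s\geq0$ such that $\lambda(\nu)s\leq k\log\nu+1$ and, for i.i.d.\ copies $L_i$ of $L$,
\[
\prob(L_1+\dots+L_k\leq s)\geq\frac{\nu^{-k}\e^{\lambda(\nu)s}}{2(k\log\nu+1)} .
\]
\end{lemma}

\begin{proof}
If $\lambda(\nu)=\infty$, then $F_L(0)\geq1/\nu$ and we take $s=0$. Otherwise
\[
\nu^{-k}=\Phi(\lambda(\nu))^k=\int_0^\infty\e^{-r}\,\prob\big(\lambda(\nu)(L_1+\dots+L_k)\leq r\big)\dd r .
\]
The range $r>k\log\nu+1$ contributes at most $\nu^{-k}/\e$. So at some $r$ in the remaining range the integrand is at least $\nu^{-k}/(2(k\log\nu+1))$. Take $s=r/\lambda(\nu)$.
\end{proof}

With each large $y\leq Y+10\log Y$ we associate the parameters
\begin{equation}\label{eq:param}
\Delta=\Delta(y),\quad k=\lceil\sqrt y\rceil,\quad h=2(y-5\Delta),\quad\nu=2\kappa(y-6\Delta),\quad\lambda=\lambda(\nu).
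\end{equation}
Let $s$ and $s'$ be the thresholds of Lemma \ref{lem:thr} for $k$ edges and for one edge, respectively. Then $h\leq\log n$, and
\begin{equation}\label{eq:param2}
\mu(y)\leq y^{10},\qquad F_L(s')\geq\nu^{-2}\e^{\lambda s'},\qquad1+\lambda(s+2s')\leq\Delta,\qquad s'\leq C\cE(y,y).
\end{equation}
The last bound follows from \eqref{eq:shift}.

For an old vertex $x$, let $\Gamma(x)$ be the set of vertices joined to $x$ by a path with $k$ edges, weight at most $s$, and all vertices in $V_h\cap[n/2]$. This relation is symmetric, and it depends only on the slots of old vertices. Put
\[
M_1:=\sum_xa_x\,a(\Gamma(x)),\qquad M_2:=\sum_xa_x\,a(\Gamma(x))^2 .
\]

\begin{lemma}[Light paths among old vertices]\label{lem:old}
With probability at least $1-3\e^{-\Delta}$,
\[
M_1\geq y^{10}\e^{\lambda s}\qquad\text{and}\qquad M_2\leq\mu(y)\e^{-3\Delta}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be the sum of $a_{x_0}a_{x_k}$ over all oriented paths that qualify in the definition of $\Gamma$. We claim that each of the following is at most $\mu(y)\e^{-4\Delta}$:
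\begin{itemize}
\item[(1)] the contribution to Lemma \ref{lem:routes}(b) of routes with a repeated vertex;
\item[(2)] $\mathrm{Var}(Z)$;
\item[(3)] $\E[Z-M_1]$;
\item[(4)] $\E[M_2]$.
\end{itemize}
Quantities (2)--(4) are bounded by sums over pairs of possible paths. Each term is the probability that both paths are present, times some factors $a_x$ at their endpoints. For (2) the paths share a vertex and there are four such factors, because vertex-disjoint paths are independent. For (3) they are distinct paths with the same endpoints, and there are two factors. For (4) they have the same starting vertex, and there are three factors.

Group the terms by which positions hold equal vertices and by the slot numbers used. There are at most $(2k+2)^{2k+2}m^{2k}$ groups. In a group, each term is at most $\prod_xw_x^{d_x}$, a product over its distinct vertices with exponents determined by the group. In (1), $d_x$ is twice the number of visits to $x$. In (2)--(4), $d_x$ is the degree of $x$ in the union of the two paths plus the number of endpoint factors at $x$. In all cases every $d_x$ is at least $2$.

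Moreover, some $d_x$ is at least $3$. This is clear in (1). In the other cases, let the union have $q$ vertices. It is connected, so it has at least $q-1$ edges. In (3) it contains a cycle, so it has at least $q$ edges. Hence $\sum_xd_x>2q$ in each of (2)--(4).

By \eqref{eq:Vh} and $w_x\leq C$, each group contributes at most $(Ch)^{2k+2}\mu(y)\e^{-5\Delta}$. Since $k\log y=o(\Delta)$, the claim follows.

Next, $\kappa h-C_*\geq\nu(1+\Delta/(2y))$ and $(1+\Delta/(2y))^{k-1}\geq\exp(\frac13\log^2y)$. Lemmas \ref{lem:routes}(b) and \ref{lem:thr}, together with (1), give
\[
\E[Z]\geq\big(\nu^{k-1}\e^{\frac13\log^2y}-1\big)\frac{\nu^{-k}\e^{\lambda s}}{2(k\log\nu+1)}\geq y^{10}\e^{\lambda s}+2 .
\]
By Chebyshev's and Markov's inequalities, each of the events $\{Z<\E[Z]-1\}$, $\{Z-M_1>1\}$ and $\{M_2>\mu(y)\e^{-3\Delta}\}$ has probability at most $\e^{-\Delta}$.
\end{proof}

We turn to Step (II). The exploration has already seen all edges that leave $B(y)$, so they cannot serve as fresh randomness. We therefore stop it earlier.

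\begin{lemma}[Reaching an unexplored vertex of high degree]\label{lem:search}
Let $y$ be admissible for $u$, with parameters \eqref{eq:param}. There are two search procedures such that, with probability at least $1-C\e^{-\Delta/6}$, at least one succeeds. A successful search returns a set $U$ and an old vertex $x_0$ with the following properties.
\begin{itemize}
\item[(a)] $1,x_0\notin U$, $a(U)\leq C$, $a_{x_0}\geq\mu(y-2\Delta)$ and $d(u,x_0)\leq T(y)+2s'$.
\item[(b)] At least $n/4$ young vertices lie outside $\overline U$. Given the information revealed by this search and all slots of old vertices, the slots of these young vertices are independent, with law \eqref{eq:free} and i.i.d.\ weights.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\mu=\mu(y)$, $N=N(y)$ and $\delta=\e^{-\Delta/2}$. Let $I=[j_1]$ with $j_1=\lfloor n\e^{-2(y-\Delta)}\rfloor$. The set $I$ consists of old vertices, contains $1$ and does not contain $u$. Also $c\e^\Delta\leq S_{j_1}\mu\leq C\e^\Delta$.

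Both searches go through the steps $i=1,\dots,N$. If $z_i\in I$, the search stops with $U=U_{i-1}$, and selects an edge $e$ from $U$ to $I$ that attains the minimum in Dijkstra's algorithm. Otherwise it reveals the edges at $z_i$ and proceeds as follows.
\begin{itemize}
\item The first search stops with $U=U_i$ if a slot $e$ of $z_i$ ends in $I$ and has weight at most $s'$.
\item The second search also reveals the second slot of each young vertex whose first slot ends at $z_i$. It stops with $U=U_i$ if, for one of these vertices, both slots have weight at most $s'$ and the second one, $e$, ends in $I$.
\end{itemize}
Ties for $e$ are broken by a fixed order of the slots. Let $x_0$ be the endpoint of $e$ in $I$. A search \emph{succeeds} if it stops, $a_{x_0}\geq\mu\e^{-2\Delta}$ and $|\overline U|\leq\delta n/3$. Then (a) is immediate. All that has been learned about a slot of a vertex outside $\overline U$ is that it does not end in $U$, which gives (b).

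We now exclude three unlikely events.

First, by \eqref{eq:onestep}, \eqref{eq:ball} and $\omega_N\leq C$, we have $\E|\overline{U_N}|\leq C\sqrt n$. So $|\overline{U_N}|>\delta n/3$ has probability at most $C/(\delta\sqrt n)\leq C\delta$.

Second, call $x$ \emph{late} if $x>(1-\delta)n$. H\"older's inequality and Lemma \ref{lem:env} give $\sum_{x\text{ late}}w_x^2\leq C\delta^{1/3}$. Since $U_N\subseteq\overline{B(y)}$ and $a_u\leq\mu\e^{-y/2}$, \eqref{eq:ball} shows that $\sum_{x\in U_N,\ x\text{ late}}a_x\geq\mu/3$ has probability at most $C\delta^{1/3}$.

Third, the stopping step and the slot $e$ are determined by the weighted graph in which $I$ is collapsed to one vertex. Given that graph, $x_0=x$ with probability $a_x/S_{j_1}$, for $x\in I$. So a search stops with $a_{x_0}<\mu\e^{-2\Delta}$ with probability at most $j_1\mu\e^{-2\Delta}/S_{j_1}\leq C\e^{-\Delta}$.

It remains to show that one of the searches stops. Suppose that a search has reached step $i$. Given its past, it fails to stop at this step with probability at most $\e^{-p_i}$. For the first search we can take
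\[
p_i=F_L(s')S_{j_1}(\omega_i-a_{z_i}),
\]
by \eqref{eq:free}. For the second search, suppose that $z_i$ is not late and $|\overline{U_{i-1}}|\leq\delta n/3$. Then at least $\delta n/2$ late vertices lie outside $\overline{U_{i-1}}$. Since $b_n^2\geq1/(2n)$, we can take
\[
p_i=\tfrac14\delta F_L(s')^2S_{j_1}a_{z_i},
\]
and we take $p_i=0$ in the other cases.

For either search, $\e^{p_1+\dots+p_i}\mathbf 1\{\text{not stopped by step }i\}$, frozen after step $N$, is a supermartingale. We have $\omega_1+\dots+\omega_N\geq\mu$. So, outside the first two unlikely events, at least one search has
\[
p_1+\dots+p_N\geq c\delta F_L(s')^2S_{j_1}\mu\geq\Delta .
\]
The probability that this holds for a search that has not stopped is at most $2\e^{-\Delta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Define deterministic levels by
\[
y_0:=y-2\Delta(y),\qquad y_{r+1}:=y_r+1+\lambda_r(s_r+2s_r'),
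\]
until the first level that exceeds $Y+10\log Y$. A subscript $r$ indicates the parameters \eqref{eq:param} at level $y_r$. By \eqref{eq:param2}, $1\leq y_{r+1}-y_r\leq\Delta_r$. In particular, $\sum_r\e^{-\Delta_r}\leq\e^{-\sqrt y}$. So the conclusions of Lemma \ref{lem:old} hold at all levels $y_r\leq Y+10\log Y$, except with probability $3\e^{-\sqrt y}$.

We treat the two searches separately and add their error probabilities. Condition on the information revealed by a successful search and on the slots of old vertices, and suppose that the conclusions of Lemma \ref{lem:old} hold.

The number of young vertices outside $\overline U$ whose first slot ends at $x_0$ and has weight at most $s'$ dominates a binomial variable with mean at least $cy^{-2}\e^{y-2\Delta(y)}$. It exceeds $\e^{y-3\Delta(y)}$ except with probability $\e^{-\Delta(y)}$. These vertices are within distance $T(y)+3s'$ of $u$, which proves (iii).

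\emph{Connectors.} A young vertex is a \emph{connector} from $x$ to $x'$ if its first slot ends at $x$ and its second at $x'$. For old $x,x'\notin U$, each young vertex outside $\overline U$ is such a connector with probability at least $a_xa_{x'}/(2n)$. By independent thinning we make this probability exact. We then use only a Poisson$(n/8)$ number of these young vertices, which is possible except with probability $\e^{-cn}$. This yields a Poisson process of connectors on pairs of old vertices outside $U$, with intensity $a_xa_{x'}/16$ and independent weights.

\emph{Layers.} We construct disjoint sets $\cL_r$ of old vertices outside $U$ with
\[
\mu(y_r)\leq a(\cL_r)\leq\mu(y_r)+C,
\]
such that every vertex of $\cL_{r+1}$ is within distance $s_r+2s_r'$ of $\cL_r$. Start with $\cL_0=\{x_0\}$.

Suppose that $\cL_0,\dots,\cL_r$ have been constructed using only connectors from $\cL_0,\dots,\cL_{r-1}$. Let $D:=U\cup\cL_0\cup\dots\cup\cL_r$, so that $a(D)\leq y_r^{12}$. Consider the connectors from $\cL_r$ whose two weights are at most $s_r'$. After a further thinning, their second endpoints form a Poisson process on the old vertices outside $U$, with intensity $\rho a_x$, where
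\[
\rho:=\mu(y_r)F_L(s_r')^2/16 .
\]
Take $\Gamma,M_1,M_2$ at level $y_r$. Let $X$ be the set of $x\notin D$ for which $\Gamma(x)$ contains a point of this process. By $1-\e^{-t}\geq t-t^2/2$, the symmetry of $\Gamma$ and the Cauchy--Schwarz inequality,
\[
\E[a(X)]\geq\rho\sum_{x\notin D}a_x\,a(\Gamma(x)\setminus U)-\frac{\rho^2M_2}2
\geq\rho\Big(M_1-2\sqrt{a(D)M_2}-\frac{\rho M_2}2\Big)\geq\rho(M_1-3).
\]
The covariance of the events $\{x\in X\}$ and $\{x'\in X\}$ is at most $\rho\,a(\Gamma(x)\cap\Gamma(x'))$. Hence $\mathrm{Var}(a(X))\leq\rho M_2$. By Chebyshev's inequality and \eqref{eq:param2}, except with probability $M_2/\rho\leq\e^{-\Delta_r}$,
\[
a(X)\geq\frac{\rho M_1}2\geq\frac{\mu(y_r)\,y_r^{10}}{32\nu_r^4}\,\e^{\lambda_r(s_r+2s'_r)}\geq\mu(y_{r+1}).
\]
We let $\cL_{r+1}$ be a minimal subset of $X$ with $a(\cL_{r+1})\geq\mu(y_{r+1})$.

\emph{Total weight.} We have $s_r+2s_r'\leq(y_{r+1}-y_r)\Lambda'(y_r-6\Delta_r)$, and $z-7\Delta(z)\leq y_r-6\Delta_r$ for $z\in[y_r,y_{r+1}]$. A change of variables gives
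\begin{equation}\label{eq:total}
\sum_{r=0}^{q}(s_r+2s_r')\leq\int_{y_0}^{y_{q+1}}\Lambda'(z-7\Delta(z))\dd z
\leq\int_{y-9\Delta(y)}^{y_q-6\Delta_q}\Big(1+C\frac{\Delta(z)}z\Big)\Lambda'(z)\dd z .
\end{equation}
By \eqref{eq:shift}, this is at most $\Lambda(y')-\Lambda(y)+C\cE(y,y')$ for any $y'\geq\max\{y,y_q-6\Delta_q\}$.

For (i), choose $q$ with $y_q<y'\leq y_{q+1}$. Since $\omega_i\geq a_{z_i}$, any closed ball around $u$ that contains $\cL_{q+1}$ has radius at least $T(y')$. So (i) follows from \eqref{eq:total}, Lemma \ref{lem:search}(a) and \eqref{eq:param2}.

For (ii), let $\cL_{q+1}$ be the last layer. Then $a(\cL_{q+1})\geq Y^{10}$ and $y_q-6\Delta_q\leq Y$. Let $s''$ be the one-edge threshold at level $Y$, so that $s''\leq C\cE(y,Y)$. The number of connectors from $\cL_{q+1}$ to vertex $1$ with both weights at most $s''$ is Poisson with mean at least $cY^6$. So one exists except with probability $\e^{-Y}$, and (ii) follows from \eqref{eq:total}.

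The error probabilities add up to less than $y^{-2}$.
\end{proof}

\section{Lower bound on the weighted distance}\label{sec:lower}
\begin{proposition}[Lower bound]\label{prop:lower}
\leavevmode
\begin{itemize}
\item[(i)] Let $y$ be admissible for $u$. With probability at least $1-y^{-2}$,
\[
T(y')-T(y)\geq\Lambda(y')-\Lambda(y)-C\cE(y,y')\qquad\text{for all }y'\in[y,Y_*].
\]
\item[(ii)] For typical vertices $u,v$, whp $B_u(Y_*)\cap\overline{B_v(Y_*)}=\varnothing$ and $d(u,v)\geq T_u(Y_*)+T_v(Y_*)$.
\end{itemize}
\end{proposition}

\subsubsection*{Outline of the proof}
We divide the growth of the ball into short stages. During one stage the ball stays in some $V_h$, and Lemma \ref{lem:routes}(a) bounds its growth. We include a factor $\theta$ per edge, which we need for the hopcount.

In the next two lemmas we assume $F_L(0)=0$. For $\theta\in[\frac12,2]$ and large $h\leq3Y$ put
\[
\lambda_{\theta,h}:=\lambda\big(\theta(\kappa h+C_*+2)\big)<\infty .
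\]
Let $L^\circ(\pi)$ be the weight of a path without its first and last edges. For distinct $z,x$ define
\[
\Xi_U(z,x):=\sum_\pi\theta^{|\pi|}\exp\big(-\lambda_{\theta,h}L^\circ(\pi)\big).
\]
The sum runs over the paths of $\BA_n$ from $z$ to $x$ that avoid $U$ and have their inner vertices in $V_h$. We set $\Xi_U(z,z):=0$.

\begin{lemma}[First moment]\label{lem:first}
If $U$ is a small stopping set and $z\notin U$, then
\[
\E[\Xi_U(z,x)\mid\cF(U)]\leq Ch^3\omega_U(z)w_x .
\]
\end{lemma}

\begin{proof}
A path that avoids $U$ uses only free slots. In particular, it can start with a slot of $z$ only if $z$ owns a free slot. Paths with one edge contribute at most $C\omega_U(z)w_x$. By \eqref{eq:free} and Lemma \ref{lem:routes}(a), paths with $k\geq2$ edges contribute at most
\[
Ch\,\omega_U(z)w_x\,\theta^k(1+Y^{-2})^k(\kappa h+C_*)^{k-1}\Phi(\lambda_{\theta,h})^{k-2}
\leq Ch^2\omega_U(z)w_x\Big(\frac{\kappa h+C_*+1}{\kappa h+C_*+2}\Big)^{k-2}.
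\]
Summing over $k$ costs a further factor $Ch$.
\end{proof}

Let $\Theta(x)$ be the maximum of $\theta^{|\pi|}$ over the geodesics $\pi$ from $u$ to $x$. Since the weights are positive, all other vertices on a geodesic to $z_i$ lie in $U_{i-1}$. So $\Theta(z_i)$ is $\cF(U_{i-1})$-measurable. Put
\[
G(y):=\sum_{i<N(y)}\Theta(z_i)\omega_i .
\]

\begin{lemma}[Growth during one stage]\label{lem:stage}
Let $y$ be admissible for $u$. Let $h\in[2y,3y]$, $t\geq0$ and $g,g'>0$ be deterministic, and let $\cB:=\{x:d(u,x)\leq T(y)+t\}$. Then
\begin{gather}
\prob(\cB\not\subseteq V_h)\leq Ch^3\exp\big(y-h/2+\lambda_{1,h}t\big),\label{eq:barrier}\\
\prob\Big(\cB\subseteq V_h,\ G(y)\leq g,\ \sum_{x\in\cB\setminus B(y)}\Theta(x)w_x>g'\Big)\leq Ch^4\exp(\lambda_{\theta,h}t)\,g/g'.\label{eq:growth}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:barrier} take $\theta=1$. Note that $u\in V_h$. Let $x$ be the first explored vertex outside $V_h$, and suppose that $x\in\cB$. On the path from $u$ to $x$ found by Dijkstra's algorithm, let $z_i$ be the last vertex of $B(y)\setminus\{x\}$. The part $\pi$ from $z_i$ to $x$ avoids $U_{i-1}$, and its inner vertices lie in $V_h\setminus B(y)$. Their distances from $u$ lie in $[T(y),T(y)+t]$, so $L^\circ(\pi)\leq t$. Hence
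\[
\sum_{i<N(y)}\sum_{x\notin V_h}\Xi_{U_{i-1}}(z_i,x)\geq\exp(-\lambda_{1,h}t).
\]
By Lemma \ref{lem:first} and \eqref{eq:Vh}, the left side has expectation at most $Ch^3\mu(y)\sqrt n\,\e^{-h/2}$. Markov's inequality gives \eqref{eq:barrier}.

For \eqref{eq:growth}, suppose that $\cB\subseteq V_h$ and let $x\in\cB\setminus B(y)$. Cut a geodesic that attains $\Theta(x)$ at its last vertex in $B(y)$. As above,
\[
\Theta(x)\leq\exp(\lambda_{\theta,h}t)\sum_{i<N(y)}\Theta(z_i)\,\Xi_{U_{i-1}}(z_i,x).
\]
On $\{G(y)\leq g\}$ we may restrict the sum to those $i$ with $\sum_{l\leq i}\Theta(z_l)\omega_l\leq g$. This condition is $\cF(U_{i-1})$-measurable. By Lemma \ref{lem:first}, the restricted sum has expectation at most $Ch^3gw_x$. Multiply by $w_x$, sum over $x\in V_h$, and apply \eqref{eq:Vh} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
(i) If $F_L(0)>0$, then $\Lambda$ is eventually constant and there is nothing to prove. Otherwise, let $y_0:=y$ and $y_{r+1}:=y_r+\Delta(y_r)$. At each level $y_r\leq Y_*$ apply Lemma \ref{lem:stage} with
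\[
\theta=1,\qquad h=2y_{r+1},\qquad t=t_r:=\frac{\Delta(y_r)-\log^2y_r}{\lambda_{1,h}},\qquad g=\mu(y_r),\qquad g'=\frac{\mu(y_{r+1})}2 .
\]
Here $G(y_r)\leq g$ holds by definition. Both probabilities are at most $Cy_r^4\exp(-\log^2y_r)$, and together they sum over $r$ to less than $y^{-2}$. Outside these events, the masses $\omega_i$ of the vertices in $\cB$ add up to at most $g+g'<\mu(y_{r+1})$. So $T(y_{r+1})\geq T(y_r)+t_r$.

Since $\Lambda'$ is non-increasing and $\Delta(y_r)/\Delta(y_{r+2})\geq1-C\Delta(y_r)/y_r$,
\[
t_r\geq(1-y_r^{-1/2})\Delta(y_r)\Lambda'(y_{r+2})\geq\int_{y_{r+2}}^{y_{r+3}}\Big(1-C\frac{\Delta(z)}z\Big)\Lambda'(z)\dd z .
\]
The integrand is non-negative. Sum over the $r$ with $y_{r+1}\leq y'$. The intervals of integration cover the part of $[y,y']$ above $y_2$. Finally, $\Lambda(y_2)-\Lambda(y)\leq C\cE(y,y')$ by \eqref{eq:shift}. This proves (i).

(ii) Whp $Y_*$ is admissible for both vertices, and we work on this event. Write $B_u=B_u(Y_*)$ and $B_v=B_v(Y_*)$. Since $u$ is uniform and independent of $B_v$, \eqref{eq:ball} gives $\prob(u\in\overline{B_v})\leq C/\sqrt n$.

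Suppose that $u\notin\overline{B_v}$ but $B_u$ meets $\overline{B_v}$. The first vertex of $\overline{B_v}$ in the exploration from $u$ is not in $B_v$. It is joined to some $z_i\in B_u$ by an edge that avoids the small stopping set $B_v\cup U_{i-1}$. The mass of $z_i$ relative to this set is at most $\omega_i$. By \eqref{eq:onestep} and \eqref{eq:ball}, this event has probability at most
\[
C\mu(Y_*)\,\E\,w(\overline{B_v})\leq CY\e^{-2\Delta(Y)}\longrightarrow0 .
\]

If $B_u\cap\overline{B_v}=\varnothing$, then the first vertex outside $B_u$ on a geodesic from $u$ to $v$ is not in $B_v$. It is therefore at distance at least $T_u(Y_*)$ from $u$ and at least $T_v(Y_*)$ from $v$.
\end{proof}

\section{Hopcount}\label{sec:hop}
We bound $\theta^{|\pi|}$ for $\theta$ slightly above and slightly below one. Proposition \ref{prop:upper} bounds the duration of each stage, and Lemma \ref{lem:stage} bounds the growth of $G$ during it.

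\begin{proof}[Proof of Theorem \ref{thm:hop}]
The hypothesis implies $F_L(0)=0$, since otherwise $\alpha(r)\to0$. Differentiating $\nu\Phi(\lambda(\nu))=1$ gives
\begin{equation}\label{eq:lip}
\gamma(\nu):=\frac{\mathrm d\log\lambda(\nu)}{\mathrm d\log\nu}=\frac1{\alpha(\lambda(\nu))}\leq C\qquad(\nu\geq3/2).
\end{equation}
In particular, $\cE(y,2y)\leq C\Delta(y)\Lambda'(y)$ for large $y$. Fix $\eta\in\{Y^{-1/8},-Y^{-1/8}\}$ and let $\theta:=\e^\eta$.

\emph{Step 1: the two balls.} Let $y_0:=\frac12\log Y$ and $y_{r+1}:=\min\{y_r+y_r^{3/4},Y_*\}$, until $y_q=Y_*$. Then $q\leq CY^{1/4}$. Whp all these levels are admissible for $u$ and $v$. By Proposition \ref{prop:upper}(i), whp for all $r<q$,
\[
T(y_{r+1})-T(y_r)\leq t_r:=\frac{y_{r+1}-y_r+C\Delta(y_r)}{\lambda(2\kappa y_r)} .
\]
Let $h_r:=2(y_r+3y_r^{3/4})$, and define
\[
g_0:=\mu(y_0)\exp(Y^{2/3}),\qquad g_{r+1}:=g_r\exp\big(\lambda_{\theta,h_r}t_r+\Delta(y_r)\big).
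\]
By \eqref{eq:ball}, whp $|B(y_0)|\leq Y^{2/3}$, and then $G(y_0)\leq g_0$.

Apply Lemma \ref{lem:stage} at level $y_r$ with $h=h_r$, $t=t_r$, $g=g_r$ and $g'=g_{r+1}/2$. By \eqref{eq:lip}, $\lambda_{1,h_r}t_r\leq2y_r^{3/4}$. So the two probabilities are at most $Cy_r^3\exp(-y_r^{3/4})$ and $Cy_r^4\exp(-\Delta(y_r))$, and their sums over $r$ tend to zero. Since $B(y_{r+1})$ lies in the ball $\cB$ of that lemma, induction shows that whp
\begin{equation}\label{eq:G}
G(Y_*)\leq g_q\qquad\text{for the explorations from both $u$ and $v$.}
\end{equation}
By \eqref{eq:lip} again,
\[
\lambda_{\theta,h_r}t_r=\int_{y_r}^{y_{r+1}}\frac{\lambda(2\kappa\theta y)}{\lambda(2\kappa y)}\dd y+O(\Delta(y_r)).
\]
Sum over $r$, use $\log\sqrt n=Y$, and substitute $\nu=2\kappa y$. This gives
\begin{equation}\label{eq:gq}
2\log g_q=\frac1\kappa\int_2^{\kappa\log n}\Big(\frac{\lambda(\theta\nu)}{\lambda(\nu)}-1\Big)\dd\nu+O(Y^{3/4}\log^2Y).
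\end{equation}

\emph{Step 2: the middle of the geodesic.} Write $B_u,B_v,T_u,T_v$ for the objects at level $Y_*$. Apply Proposition \ref{prop:upper}(ii) to $u$ and to $v$. By the triangle inequality, whp
\[
d(u,v)-T_u-T_v\leq t_*:=C\Delta(Y)/\lambda(2\kappa Y).
\]
By Proposition \ref{prop:lower}(ii), whp also $B_u\cap\overline{B_v}=\varnothing$.

For $x\in\overline{B_v}\setminus B_v$, let $\widetilde\Theta(x)$ be $\theta$ times the maximum of $\Theta_v(z)$ over the neighbours $z\in B_v$ of $x$. Put $\widetilde\Theta(x):=0$ for other $x$. This function is $\cF(B_v)$-measurable. Use \eqref{eq:onestep} and restrict the sum over explored vertices as in the proof of Lemma \ref{lem:stage}. This shows that $\sum_x\widetilde\Theta(x)w_x$, on the event \eqref{eq:G}, has expectation at most $CYg_q$. So whp
\begin{equation}\label{eq:tilde}
\sum_x\widetilde\Theta(x)w_x\leq Y^2g_q .
\end{equation}

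Let $\pi$ be a geodesic from $u$ to $v$. Its vertices in $B_u$ form an initial segment, which ends at some $z_i$. Its vertices in $B_v$ form a final segment, which is preceded by some $x\in\overline{B_v}\setminus B_v$. The vertex $x$ comes strictly after $z_i$. The part of $\pi$ from $z_i$ to $x$ avoids $B_v\cup U_{i-1}$ and has $L^\circ\leq t_*$. With $h=\log n$, so that $V_h=[n]$, we obtain
\[
\theta^{|\pi|}\leq\exp(\lambda_{\theta,h}t_*)\sum_{i<N(Y_*)}\sum_x\Theta_u(z_i)\,\Xi_{B_v\cup U_{i-1}}(z_i,x)\,\widetilde\Theta(x).
\]
By Lemma \ref{lem:first} and the same restriction, the double sum, on the events \eqref{eq:G} and \eqref{eq:tilde}, has expectation at most $CY^5g_q^2$. Also $\lambda_{\theta,h}t_*\leq C\Delta(Y)$. Hence whp every geodesic satisfies
\begin{equation}\label{eq:tilt}
\eta|\pi|\leq2\log g_q+C\Delta(Y).
\end{equation}

\emph{Step 3: expansion in $\eta$.} By \eqref{eq:lip},
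\[
\frac{\lambda(\theta\nu)}{\lambda(\nu)}-1=\int_0^\eta\gamma(\e^s\nu)\dd s+O(\eta^2).
\]
Since $\gamma$ is bounded, a change of variables gives $\frac1\kappa\int_2^{\kappa\log n}\gamma(\e^s\nu)\dd\nu=H_n+O(|s|Y)$ for $|s|\leq|\eta|$. So \eqref{eq:gq} and \eqref{eq:tilt} yield
\[
\eta\,(|\pi|-H_n)\leq C\eta^2Y+CY^{3/4}\log^2Y .
\]
Using both signs of $\eta$, whp $\big||\pi|-H_n\big|\leq CY^{7/8}\log^2Y\leq(\log n)^{9/10}$ for every geodesic. This holds for almost every $\psi$, and bounded convergence removes the conditioning.
\end{proof}

\section{Limit laws and the LWL}\label{sec:lwl}
\begin{proof}[Proof of Theorems \ref{thm:cons}, \ref{thm:lwl} and \ref{thm:expl}]
Let $u,v$ be typical vertices. Fix large integers $K\leq K'$, and put $y=\log K$ and $y'=\log K'$. Given $\psi$, each of the following estimates holds for all large $n$, except with a probability that tends to zero as $K\to\infty$, uniformly in $K'$.

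Proposition \ref{prop:upper}(ii) and the triangle inequality through vertex $1$ bound $d(u,v)$ from above. Proposition \ref{prop:lower} bounds it from below, and $\Lambda(Y)-\Lambda(Y_*)\leq C\cE(y,Y)$ by \eqref{eq:shift}. Since $Q_n=2\Lambda(Y)$,
\[
\Big|d(u,v)-Q_n-\sum_{q\in\{u,v\}}\big(T_q(y)-\Lambda(y)\big)\Big|\leq C\cE(y,Y).
\]
Part (i) of the two propositions gives
\[
\big|T_u(y')-T_u(y)-\Lambda(y')+\Lambda(y)\big|\leq C\cE(y,y').
\]

Next we replace $T_u(y)$ by $\sigma_K(u)$. Let $y^-:=y-\Delta(y)$ and $y^+:=y+4\Delta(y)$. By \eqref{eq:ball}, $N(y^-)\leq|\overline{B(y^-)}|\leq K$ except with probability $C\e^{-\Delta(y)}$. In that case $\sigma_K(u)\geq T_u(y^-)$. Proposition \ref{prop:upper}(iii) gives $\sigma_K(u)\leq T_u(y^+)+C\cE(y^+,y^+)$. Proposition \ref{prop:upper}(i) and \eqref{eq:shift} give $T_u(y^+)-T_u(y^-)\leq C\cE(y/2,2y)$. Therefore
\[
|\sigma_K(u)-T_u(y)|\leq C\cE(y/2,2y).
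\]
The same argument applies to $v$ and to $K'$.

Put $W_K(q):=\sigma_K(q)-\Lambda(\log K)$, and now average over $\psi$. For every $\varepsilon>0$ there are deterministic $C_\varepsilon$ and $K_\varepsilon$ such that, for $K_\varepsilon\leq K\leq K'$ and all large $n$, with probability at least $1-\varepsilon$,
\begin{align}
\big|d_L^{(n)}(u,v)-Q_n-W_K(u)-W_K(v)\big|&\leq C_\varepsilon\,\cE(\tfrac12\log K,Y),\label{eq:main1}\\
\big|W_{K'}(u)-W_K(u)\big|&\leq C_\varepsilon\,\cE(\tfrac12\log K,2\log K').\label{eq:main2}
\end{align}
The variable $\sigma_K(q)$ is determined by the weighted graph neighbourhood of $q$ of radius $K$. By Proposition \ref{prop:lwl}, $W_K(u)$ and $W_K(v)$ converge jointly to independent copies of $W_K:=\sigma_K-\Lambda(\log K)$. For the same reason, \eqref{eq:main2} holds on the LWL with probability at least $1-\varepsilon$.

Suppose that $J(L)=\infty$, and fix $K=K_\varepsilon$. Since $\cE(\frac12\log K,Y)\leq CR_n$, \eqref{eq:main1} gives the tightness in Theorem \ref{thm:cons}. The function $\Lambda$ is concave and unbounded, and $\Delta(z)/z\to0$. So the right side of \eqref{eq:main2} is $o(\Lambda(\log K'))$ as $K'\to\infty$. Hence $\sigma_{K'}/\Lambda(\log K')\to1$ in probability, and $\sigma_\infty=\infty$ almost surely.

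Suppose that $R_\infty<\infty$. Then $\cE(\frac12\log K,\infty)\to0$ as $K\to\infty$. By \eqref{eq:main2}, $(W_K)$ is Cauchy in probability, so it has a finite limit $W$. Letting $n\to\infty$ and then $K\to\infty$ in \eqref{eq:main1} gives
\[
d_L^{(n)}(u,v)-Q_n\overset d\longrightarrow W^{(1)}+W^{(2)}.
\]

Finally, suppose that $J(L)<\infty$. Then $\Lambda(\infty)<\infty$ and $R_\infty<\infty$. So $\sigma_\infty=W+\Lambda(\infty)$ is finite almost surely. As $Q_n\to2\Lambda(\infty)$, the last display is the assertion of Theorem \ref{thm:expl}.
\end{proof}

\appendix
\section{Regularity of the P\'olya urn}
\begin{proof}[Proof of Lemma \ref{lem:env}]
The independent variables $X_j:=-\log(1-\psi_j)$ have mean $1/(2j)+O(j^{-2})$ and variance $O(j^{-2})$. By Kolmogorov's convergence theorem, $\sum_jj^{1/3}(X_j-\E X_j)$ converges almost surely. Summation by parts then gives $\sum_{i>j}(X_i-\E X_i)=O(j^{-1/3})$. Hence $P\in(0,\infty)$ exists, and
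\[
S_j=\sqrt j\,\big(1+O(j^{-1/3})\big).
\]
Since $a_j=\psi_jS_j$ for $j\geq2$, it follows that
\[
a_j^2=j\psi_j^2\big(1+O(j^{-1/3})\big),\qquad a_jb_j=\psi_j\big(1+O(j^{-1/3})\big),\qquad b_j^2=j^{-1}\big(1+O(j^{-1/3})\big).
\]
The moments of the beta distribution satisfy
\[
\E[\psi_j]=\frac1{2j}+O(j^{-2}),\qquad\E[j\psi_j^2]=\frac{m+1}{4mj}+O(j^{-2}),\qquad\sup_j\E[(j\psi_j)^6]<\infty .
\]
So $\sum_jj^{-1/3}(\psi_j+j\psi_j^2)$ has finite expectation, and the error terms above are almost surely summable. The variances of $\psi_j$ and $j\psi_j^2$ are $O(j^{-2})$, so their centred series converge almost surely. This proves the second display of the lemma.

The bounds $w_j\geq c/\sqrt j$ and $w([j])\leq C\sqrt j$ follow from $a_1>0$, $a([j])=S_j$ and $S_j\sim\sqrt j$. Next, $w_i\leq C(1+i\psi_i)/\sqrt i$ for $i\geq2$, and the strong law of large numbers gives $\sum_{2\leq i\leq j}(1+i\psi_i)^3\leq Cj$. Summing over dyadic blocks yields $\sum_{i\geq j}w_i^3\leq C/\sqrt j$, which also implies $w_j\leq C$.
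\end{proof}

\end{document}
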